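\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Hess}{\operatorname{Hess}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Combinations of Finsler metrics]{On the strong convexity of
combinations\\ of Finsler metrics and one-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conic Finsler metrics and one-forms can be inserted in a homogeneous
function $L$ to produce a new metric $F$. A theorem of Javaloyes and
S\'anchez gives the fundamental tensor of $F$, and three conditions on
$L$ which make it positive definite.

We give a shorter proof. Along a straight line of a tangent space, the
given metrics and one-forms trace a curve in the domain of $L$. The
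two terms of the fundamental tensor come from the velocity and the
acceleration of this curve. The same argument shows that the three
conditions are optimal, and it yields the Chern--Shen criterion
without a previous computation of determinants.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many Finsler metrics are defined by a formula in terms of simpler
objects. The Randers, Kropina and Matsumoto metrics, for example, are
functions of a Riemannian norm $\alpha$ and a one-form $\beta$. Such a
formula does not show at once whether the fundamental tensor is
positive definite. For $(\alpha,\beta)$-metrics this is decided by a
criterion of Chern and Shen \cite[Lemma 1.1.2]{ChSh}. Javaloyes and
S\'anchez \cite[Theorem 4.1]{JS} treated the general combination
\[
F^2=L(F_1,\dots,F_n,\beta_{n+1},\dots,\beta_{n+m})
\]
of conic Finsler metrics $F_k$ and one-forms $\beta_\mu$. Their result
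has a counterpart for Finsler spacetimes \cite[Section 4]{JS2}, and it
is used in \cite{AD,AD2} to construct geodesic orbit and naturally
reductive metrics.

Our purpose is to simplify the proof of this theorem. The original
argument, which is the only one we know, is already elementary. It
expands the derivatives of $F^2$ in terms of all the ingredients at
once, and then regroups the result. We keep $L$ and the $F_k$ apart.
Each $F_k$ is restricted to a line, where its first two derivatives
are read off from the definition of the fundamental tensor. A single
application of the chain rule then gives the formula in its final
form.

The tools are classical. The restriction to a line and the
second-order chain rule are the standard way of proving the
composition rule for convex functions \cite[Section 3.2.4]{BV}. The
relation between the Hessians of a Finsler metric and of its square
can be found in \cite[Section 1.2]{BCS} and \cite[Section 3]{CMS}. Our
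contribution is the observation that the formula of \cite{JS} is the
juxtaposition of these two facts, with no computation left between
them. The concluding argument on signs is essentially that of
\cite{JS}.

In Section \ref{s2} we fix the definitions and prove the only lemma
needed. In Section \ref{s3} the theorem is proved in the first
subsection, using no result from \cite{JS}. The other subsections are
complements. The second shows that the hypotheses on $L$ cannot be
weakened, the third deals with one metric and one one-form, and the
last compares our arguments with the original ones. Statements of
\cite{JS} are numbered as in its arXiv version.

\section{Conic pseudo-Finsler metrics along a line}\label{s2}

\subsection{Basic notions}
Let $M$ be a manifold of dimension $N$ and $\pi:TM\to M$ the
projection. A \emph{conic domain} is an open set $A\subset TM$ with
$\pi(A)=M$ and $\lambda A=A$ for all $\lambda>0$. We write
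$A\setminus 0$ for the set of its nonzero vectors. The terminology
below is that of \cite[Definition 3.1]{JS}.

\begin{defi}
A \emph{conic pseudo-Finsler metric} is a continuous function
$F:A\to[0,\infty)$ on a conic domain, positively homogeneous of degree
$1$, which is smooth and positive on $A\setminus 0$. Its
\emph{fundamental tensor} $g_v$ at $v\in A\setminus0$ is the Hessian
at $v$ of the function $G=\frac12F^2$ on $A\cap T_{\pi(v)}M$. Its
\emph{angular metric} is
\[
h_v(u,w)=g_v(u,w)-\frac{g_v(v,u)\,g_v(v,w)}{F(v)^2}.
\]
If every $g_v$ is positive definite, $F$ is a \emph{conic Finsler
metric}.
\end{defi}

On each tangent space, $G(\lambda v)=\lambda^2G(v)$ and hence
$dG_{\lambda v}=\lambda\,dG_v$. Differentiating both equalities at
$\lambda=1$ gives Euler's identities
\begin{equation}\label{euler}
g_v(v,w)=dG_v(w),\qquad g_v(v,v)=F(v)^2 .
\end{equation}

\subsection{Restriction to a line}
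From now on, dots on a function of $t$ denote derivatives at $t=0$.

\begin{lemma}\label{line}
Let $F$ be a conic pseudo-Finsler metric, $v\in A\setminus0$ and
$w\in T_{\pi(v)}M$. Then $f(t)=F(v+tw)$ satisfies
\[
\dot f=\frac{g_v(v,w)}{F(v)},\qquad \ddot f=\frac{h_v(w,w)}{F(v)} .
\]
If $g_v$ is positive definite, then $h_v(w,w)\ge0$, with equality only
for $w\in\R v$.
\end{lemma}

\begin{proof}
Differentiating $\frac12f(t)^2=G(v+tw)$ once and twice gives
$F(v)\dot f=g_v(v,w)$ and $F(v)\ddot f+\dot f^2=g_v(w,w)$. As
$F(v)^2=g_v(v,v)$, the last assertion is the Cauchy--Schwarz
inequality for $g_v$.
\end{proof}

\section{Combining metrics and one-forms}\label{s3}

\subsection{The general theorem}
Let $F_1,\dots,F_n$, $n\geq1$, be conic Finsler metrics on $M$, with
fundamental tensors $g^k$ and angular metrics $h^k$. Suppose that the
intersection $A$ of their domains satisfies $\pi(A)=M$, so that it is
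a conic domain. Let $\beta_{n+1},\dots,\beta_{n+m}$ be one-forms, and
put
\[
\Phi=(F_1,\dots,F_n,\beta_{n+1},\dots,\beta_{n+m}):A\to\R^{n+m}.
\]
The index $k$ labels the metrics and $\mu$ the one-forms.

Let $B\subset\R^{n+m}$ be an open cone containing $\Phi(A)$. Let
$L:B\times M\to\R$ be continuous, smooth and positive on
$(B\setminus\{0\})\times M$, and such that
$L(\lambda x,p)=\lambda^2L(x,p)$ for $\lambda>0$. The partial
derivatives $L_{,r}$ and the matrix $\Hess(L)=(L_{,rs})$ refer to the
variable $x\in B$.

\begin{thm}[Javaloyes and S\'anchez]\label{main}
The function $F(v)=\sqrt{L(\Phi(v),\pi(v))}$ is a conic pseudo-Finsler
metric on $A$. For $v\in A\setminus0$ and $w\in T_{\pi(v)}M$,
\begin{equation}\label{formula}
2g_v(w,w)=\sum_{k=1}^n\frac{L_{,k}}{F_k(v)}\,h^k_v(w,w)
+P\,\Hess(L)\,P^T ,
\end{equation}
where the derivatives of $L$ are taken at $(\Phi(v),\pi(v))$ and
\[
P=\Big(\frac{g^1_v(v,w)}{F_1(v)},\dots,\frac{g^n_v(v,w)}{F_n(v)},
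\beta_{n+1}(w),\dots,\beta_{n+m}(w)\Big).
\]
Consider the following conditions at $(\Phi(v),\pi(v))$:
\begin{itemize}
\item[(A)] $L_{,k}\ge0$ for $k=1,\dots,n$;
\item[(B)] $\Hess(L)$ is positive semi-definite;
\item[(C)] $L_{,1}+\dots+L_{,n}>0$.
\end{itemize}
Under {\rm(A)} and {\rm(B)}, $g_v$ is positive semi-definite, and
under all three it is positive definite. In particular, $F$ is a conic
Finsler metric if the three conditions hold for every
$v\in A\setminus0$.
\end{thm}

\begin{proof}
The map $\Phi$ is continuous and positively homogeneous. On
$A\setminus0$ it is smooth and, as $F_1>0$, nonzero. So $F$ is a conic
pseudo-Finsler metric.

Consider the curve $c(t)=\Phi(v+tw)$, for which
$F(v+tw)^2=L(c(t),\pi(v))$. By the chain rule,
\begin{equation}\label{chain}
2g_v(w,w)=\sum_{r=1}^{n+m}L_{,r}\,\ddot c_r+\dot c\,\Hess(L)\,\dot c^{\,T}.
\end{equation}
The components $c_\mu(t)=\beta_\mu(v)+t\beta_\mu(w)$ are affine, and
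Lemma \ref{line} applies to the components $c_k$. Thus $\dot c=P$,
$\ddot c_k=h^k_v(w,w)/F_k(v)$ and $\ddot c_\mu=0$, and \eqref{chain}
is \eqref{formula}.

Under (A) and (B), every term on the right of \eqref{formula} is
nonnegative. Assume also (C), so that some $L_{,k}>0$, and let
$g_v(w,w)=0$. Then $h^k_v(w,w)=0$, and $w=\lambda v$ by Lemma
\ref{line}. Hence $0=g_v(w,w)=\lambda^2F(v)^2$, and $w=0$.
\end{proof}

\begin{rem}
The inclusion $\Phi(A)\subset B$ is tacit in \cite{JS}, where it is
needed to define $F$. If no metrics are present ($n=0$), then (C)
cannot hold, and the rest of the proof applies on any conic domain $A$
such that $\Phi\ne0$ on $A\setminus0$. The computation of $g_v$ only
involves the ingredients near $v$, and class $C^2$ suffices for it.
\end{rem}

\subsection{Optimality of the conditions}
For $w\notin\R v$, the acceleration of $c$ satisfies $\ddot c_k>0$ and
$\ddot c_\mu=0$. There is no other universal constraint on $\dot c$
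and $\ddot c$, and this gives a converse of the theorem. The question
is pointwise, so we work in a single vector space and omit the base
point.

\begin{prop}\label{converse}
Let $N\ge2$ and let $x\in B$ have $x_1,\dots,x_n>0$. Suppose that
$g_v$ is positive definite for all Euclidean norms $F_k$, linear forms
$\beta_\mu$ and vectors $v$ of $\R^N$ such that $\Phi(v)=x$, where $F$
is defined on the cone $\Phi^{-1}(B)$. Then {\rm(A)}, {\rm(B)} and
{\rm(C)} hold at $x$.
\end{prop}

\begin{proof}
Given $y\in\R^{n+m}$ and $z\in(0,\infty)^n$, define for $\xi\in\R^N$
\[
F_k(\xi)^2=(x_k\xi_1+y_k\xi_2)^2+x_kz_k(\xi_2^2+\dots+\xi_N^2),
\qquad \beta_\mu(\xi)=x_\mu\xi_1+y_\mu\xi_2 .
\]
Let $v,w$ be the first two vectors of the canonical basis. Then
$c(0)=x$, $\dot c=y$ and $\ddot c=(z,0)$, so \eqref{chain} gives
\[
\sum_kL_{,k}\,z_k+y\,\Hess(L)\,y^T>0 .
\]
Letting $z\to0$ proves (B). Now take $y=0$. Letting $z$ tend to each
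coordinate vector proves (A), and $z=(1,\dots,1)$ proves (C).
\end{proof}

\subsection{One metric and one one-form}
For \emph{fixed} ingredients the three conditions need not be
necessary. When $n=m=1$, the exact answer is given in
\cite[Proposition 4.24 and Corollary 4.25]{JS}, which extend the
criterion of Chern and Shen. It also follows from Lemma \ref{line}.

Let $N\geq2$ and $F=F_0\,\phi(\beta/F_0)$, where $F_0$ is a conic
Finsler metric with fundamental tensor $g^0$, $\beta$ is a one-form
and $\phi$ is smooth and positive on an open subset of $\R$. Fix
$v\neq0$ in the domain of $F$. Let $s=\beta(v)/F_0(v)$, and let $b$ be
the norm of $\beta$ with respect to $g^0_v$. With $\phi,\phi',\phi''$
evaluated at $s$, put
\[
\rho_1=\phi-s\phi',\qquad \rho_2=\phi-s\phi'+(b^2-s^2)\phi''.
\]

\begin{prop}\label{shen}
In a suitable basis,
$g_v=\operatorname{diag}(\phi^2,\phi\rho_2,\phi\rho_1,\dots,\phi\rho_1)$.
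So $g_v$ is positive definite if and only if $\rho_2>0$ and, when
$N>2$, also $\rho_1>0$. Moreover, in every basis,
$\det g_v=\phi^{N+1}\rho_1^{N-2}\rho_2\,\det g^0_v$.
\end{prop}

\begin{proof}
Rescaling $v$ does not change $g_v$, $g^0_v$ or $s$, so assume
$F_0(v)=1$. Choose a $g^0_v$-orthonormal basis $v,e_2,\dots,e_N$ with
$\beta(e_i)=0$ for $i\ge3$. Then $\beta(e_2)^2=b^2-s^2$.

Let $u$ lie in the span of $e_2,\dots,e_N$. By Lemma \ref{line}, the
curve $(F_0,\beta)(v+tu)$ starts at $(1,s)$ with velocity
$(0,\beta(u))$ and acceleration $(g^0_v(u,u),0)$. At $(1,s)$, the
function $\ell(x_1,x_2)=x_1\phi(x_2/x_1)$ has $\ell_{,1}=\rho_1$ and
$\ell_{,22}=\phi''$. The chain rule and Lemma \ref{line}, now applied
to $F$, give
\[
h_v(u,u)=\phi\,\big(\rho_1\,g^0_v(u,u)+\phi''\beta(u)^2\big).
\]
Thus the matrix $(h_v(e_i,e_j))_{i,j\geq2}$ is
$\operatorname{diag}(\phi\rho_2,\phi\rho_1,\dots,\phi\rho_1)$.

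The vectors $e_i'=e_i-\phi^{-2}g_v(v,e_i)\,v$ are $g_v$-orthogonal to
$v$ and satisfy $g_v(e_i',e_j')=h_v(e_i,e_j)$. As $g_v(v,v)=\phi^2$,
the required basis is $v,e_2',\dots,e_N'$. It differs from the
orthonormal one by a matrix of determinant $1$, which proves the last
assertion.
\end{proof}

\subsection{Appendix: comparison with the original proofs}
In \cite{JS}, Theorem \ref{main} is proved by first computing
\[
2g_v(v,w)=\sum_k\frac{1}{F_k(v)}\,g^k_v(v,w)\,L_{,k}
+\sum_\mu\beta_\mu(w)\,L_{,\mu}
\]
and then differentiating this expression with respect to $v$. All
three factors in the first sum depend on $v$, and the result consists
of four sums: one in $k$, and one for each type of pair of indices
(metric--metric, metric--form and form--form). The angular metrics are
then recognized in the first sum, and the other three are reassembled
into $P\Hess(L)P^T$. The proof above has neither the expansion nor the
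reassembly. The vector $P$ is a velocity and the quotients
$h^k_v(w,w)/F_k(v)$ are accelerations, so they appear in \eqref{chain}
already in place.

For Proposition \ref{shen}, the route in \cite[Section 4.3]{JS} is to
compute $\det g_v$ by two rank-one modifications and to control the
signature along the deformation $1-t+t\phi$. Here $g_v$ is
diagonalized directly, and the determinant is a consequence. The
adapted orthonormal basis is taken from \cite[Proposition 4.8]{JS},
and the passage from $g_v$ to the Hessian of $F$ is the one explained
in \cite[Section 3]{CMS}.

\end{document}
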